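\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{problem}[thm]{Problem}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\tS}{\widetilde{\Sigma}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\rad}{rad}

\title{On highly connected $K$-contact non-Sasakian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $m\geq 3$ we construct closed $(m-2)$-connected $K$-contact manifolds of dimension $2m+1$ which are not homotopy equivalent to any closed Sasakian manifold. They are circle bundles over symplectic hypersurfaces of $\CP^{m+1}$, obtained from a relation in the braid group.
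\end{abstract}

\maketitle

\section{Introduction}

Answering a question of Boyer and Galicki \cite{BG}, Hajduk and Tralle \cite{HT} showed that a closed simply connected $K$-contact manifold need not admit a Sasakian structure. It is natural to ask whether a stronger connectivity assumption changes this.

\begin{problem}\label{problem}
Given $l\geq 2$, is there a closed $l$-connected $K$-contact manifold which admits no Sasakian structure?
\end{problem}

\noindent We show that there is one for every $l$, in every odd dimension $\geq 2l+5$.

\begin{thm}\label{thm:main}
For every $m\geq 3$ there are infinitely many homotopy types of closed $(m-2)$-connected manifolds $M$ of dimension $2m+1$ which carry a regular $K$-contact structure and satisfy
$$b_{m-1}(M)=1\ \text{ if $m$ is even},\qquad b_m(M)\ \text{is odd if $m$ is odd}.$$
None of them is homotopy equivalent to a closed Sasakian manifold. Each of them is a contact submanifold of the standard sphere $S^{2m+3}$, invariant under the Hopf action.
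\end{thm}

We recall the terminology. A contact form $\eta$ with Reeb field $\xi$ is \textbf{\emph{$K$-contact}} if $\ker\eta$ has a complex structure which is compatible with $d\eta$ and invariant under the flow of $\xi$. These data determine an almost complex structure on the cone $M\times\mathbb{R}^{>0}$, and when it is integrable the structure is \textbf{\emph{Sasakian}}. The structure is \textbf{\emph{regular}} if $\xi$ generates a free circle action.

The work following \cite{HT} has mainly lowered the dimension or refined the obstruction. Lin \cite{Lin} obtained simply connected examples in dimensions $\geq 9$ using the hard Lefschetz property, and Biswas, Fern\'andez, Mu\~noz and Tralle \cite{BFMT} obtained others using Massey products. Dimension $7$, which is the case $m=3$ above, was settled by Mu\~noz and Tralle \cite{MT}. Dimension $5$ was settled by Mu\~noz \cite{Mu}, whose construction was recently refined by Mu\~noz and Rojo \cite{MR}. To our knowledge, no $2$-connected example was known in any dimension. The difficulty is that the usual sources of simply connected non-K\"ahler symplectic manifolds, such as blow-ups and fibrations, produce $b_2\geq 2$, and then the circle bundle has $b_2\geq 1$.

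The connectivity in Theorem \ref{thm:main} is the largest for which the parity of Betti numbers can be an obstruction (Proposition \ref{prop:sharp}). It is within one of the largest conceivable for a non-Sasakian homotopy type, since a closed $m$-connected $(2m+1)$-manifold is a homotopy sphere. We do not decide the remaining case of $(m-1)$-connected manifolds, $m\geq3$.

Our method is to smooth a projective hypersurface which is singular along a curve $\Sigma$. The transversal Milnor fibres form a family over $\Sigma$, and the new cohomology in degree $m-1$ consists of the invariants of its monodromy. For an algebraic smoothing these vanish, by the Lefschetz hyperplane theorem. For a symplectic smoothing the family has to be holomorphic only at its singular fibres, so monodromy can be prescribed along the handles of $\Sigma$. A relation in the braid group (Proposition \ref{prop:relation}) shows that there are enough handles to make the invariants non-zero.

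Several ideas come from elsewhere. The study of one-dimensional singular loci through transversal monodromy is due to Siersma \cite{Si}. Non-algebraic braid monodromies are a known source of symplectic curves \cite{ADK}, and commutator relations are a known source of Lefschetz fibrations over surfaces of higher genus \cite{KO}. The role of roots of unity whose order is not a prime power goes back to Zariski \cite{Z}. Proposition \ref{prop:relation} was suggested by the stable homology of Hurwitz spaces of finite groups \cite{LL}, but is proved directly. For odd $m$ we follow \cite{MT}, which builds on \cite{C}, in making the kernel of a Lefschetz map odd-dimensional.

As a by-product, Section \ref{sec:hyp} gives symplectic hypersurfaces of $\CP^{m+1}$, for all $m\geq2$, which violate both Lefschetz theorems.

\section{Coloured braids}\label{sec:braids}

Throughout the paper $q=15$ and $\zeta=e^{2\pi i/q}$. We use only that $q$ is odd and is not a prime power. The latter makes $1-\zeta$ a unit of $E=\mathbb{Z}[\zeta]$. For $c\in\C$ let $R_c(z)=\zeta z+(1-\zeta)c$, and put
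$$\Pi=\{z\mapsto \zeta^jz+e\ :\ j\in\mathbb{Z},\ e\in E\}.$$
The group $\Pi$ acts transitively on $E$, so the rotations $R_c$, $c\in E$, form one conjugacy class. Since $R_1R_0^{-1}$ is the translation by the unit $1-\zeta$, the group $\Pi$ is generated by $R_0$ and $R_1$.

A \textbf{\emph{colouring}} of a set $Z\subset\C$ of $k$ points is a homomorphism $\pi_1(\C\setminus Z)\to\Pi$, with base point near infinity, which sends positive meridians to rotations $R_c$. We call the image of a loop its holonomy. If $Z$ is real, the standard meridians turn a colouring into a sequence $(c_1,\dots,c_k)\in E^k$. Colourings are carried along when the points move. The generator $\sigma_i$ of the braid group $\Br_k$ acts by
\begin{equation}\label{eq:hurwitz}
(c_i,c_{i+1})\mapsto (R_{c_i}(c_{i+1}),c_i),
\end{equation}
so it fixes a colouring exactly when $c_i=c_{i+1}$. A \textbf{\emph{half twist}} is a conjugate of $\sigma_1$, and $\Delta_k^2$ denotes the positive full twist.

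Let $n=8q+1$, and let $k\geq n$ with $k\equiv1\pmod q$. Divide $k$ real points, from left to right, into a single point $o$, blocks $B_1,\dots,B_7$ of $q$ points each, and a block $B_8$ of $k-7q-1$ points. Give the colour $1$ to the points of $B_4,\dots,B_7$ and the colour $0$ to all others. Let $G_k\subset\Br_k$ be the stabilizer of this \textbf{\emph{standard colouring}}. It contains the full twist $T_j$ of each block $B_j$. The holonomy around each block is trivial, because $R_c^q=1$.

\begin{prop}\label{prop:relation}
There is a constant $C_0$, independent of $k$, such that $\Delta_k^{2q^2}$ is a product of $C_0$ commutators of elements of $G_k$ and of some half twists which belong to $G_k$.
\end{prop}

We first work with $k=n$ and mark the last point. Let $G'\subset G_n$ consist of the braids which return the marked point to itself. It is the fundamental group of the space $\mathcal{C}$ of marked coloured configurations that can be reached from the standard one. A loop in $\mathcal C$ is \textbf{\emph{positive}} if it is freely homotopic to a loop given by a word in the $\sigma_i$, without inverses, in which every letter exchanges two points of the same colour. Let $\cP\subset H_1(G';\mathbb{Z})$ be the set of finite sums of classes of positive loops.

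\begin{lemma}\label{lem:blocks}
Shrink two blocks $U,U'$ to small clusters and move them arbitrarily, keeping the other points fixed, until they are close together. Then the loop in which $U'$ runs once anticlockwise around $U$ has its class in $\cP$.
\end{lemma}

\begin{proof}
Let $S$ be the complement in $\C$ of the other points. The colouring descends to a homomorphism $\pi_1(S)\to\Pi$, which is onto because both colours occur among those points. Let $\hat S\to S$ be the corresponding connected covering, with deck group $\Pi$. Moving a cluster along a loop in $S$ changes its colour by the holonomy of the loop, and changes no other colour. So placing $U$ and $U'$ at two points of $\hat S$ defines a map
$$(\hat S\times\hat S)\setminus\bigcup_{g\in\Pi}\mathcal{D}_g\longrightarrow\mathcal{C},\qquad \mathcal{D}_g=\{(x,gx):x\in\hat S\}.$$
Each $\mathcal{D}_g$ is connected, so its positive meridians define a single class $\nu_g\in H_1(G')$. The loop in the statement is one of these meridians. Since $\Pi$ is transitive on $E$, there is $g_0$ such that near $\mathcal{D}_{g_0}$ the two clusters have the same colour, when read along a common path. Then $\nu_{g_0}\in\cP$. It remains to show that $\nu_g$ does not depend on $g$.

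Among the other points there are two blocks of one colour $c$. A thin neighbourhood of the standard paths to their $2q$ points is a disc in which all holonomies are powers of $R_c$. In this disc take circles $\alpha,\beta$ which cross twice and enclose $q$ points each, exactly one point being enclosed by both. They have trivial holonomy. Choose closed lifts $\hat\alpha,\hat\beta$ which meet over the first crossing. Over the second crossing the lifts differ by a deck transformation $g_1$ conjugate to $R_c^{\pm1}$, since this is the holonomy around the region enclosed by both circles.

For $a,b\in\Pi$ the torus $a\hat\alpha\times b\hat\beta$ meets $\bigcup\mathcal{D}_g$ transversally in two points of opposite signs. They lie on $\mathcal{D}_{ba^{-1}}$ and $\mathcal{D}_{bg_1a^{-1}}$. Removing small discs around them gives $\nu_{ba^{-1}}=\nu_{bg_1a^{-1}}$. Thus $\nu_g=\nu_{g\,ag_1a^{-1}}$ for all $g,a\in\Pi$. The conjugates of $g_1$ generate $\Pi$, and the lemma follows.
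\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:relation}]
We claim that $[\Delta_n^{2q^2}]\in\cP$. Let $J_j$ be the braid in which $B_j$ is translated once anticlockwise around $\{o\}\cup B_1\cup\dots\cup B_{j-1}$. Then
$$\Delta_n^2=\prod_{j=1}^8T_jJ_j,$$
and all the factors commute. The $T_j$ and $J_1$ are positive loops, and $J_j^q\in G'$. So it suffices to show that $q[J_j^q]\in\cP$ for $j\geq2$.

Fix $j\geq 2$. For $z\in\{o\}\cup B_1$ let $\omega_z$ be the braid in which the cluster $B_j$ approaches $z$ along the standard path, encircles it and returns. The $\omega_z$ are conjugate to each other by braids on $\{o\}\cup B_1$, and such braids belong to $G'$. Hence the class $\omega=[\omega_z^q]\in H_1(G')$ does not depend on $z$.

Take a disc around $\{o\}\cup B_1\cup\dots\cup B_{j-1}$, and remove from it a small disc around $o$ and one around each of these blocks. This planar surface has holonomy group $\langle R_0\rangle$. Letting $B_j$ move over its connected $q$-fold cyclic covering maps that covering to $\mathcal C$. Its outer boundary gives $[J_j^q]$, and its boundary circle over $o$ gives $\omega$. All other boundary circles give loops as in Lemma \ref{lem:blocks}. Therefore
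$$[J_j^q]\in\omega+\cP .$$
Now do the same with a disc around $B_1$ from which small discs around its $q$ points are removed. The covering has $q$ inner boundary circles, each giving $\omega$, and $q$ outer ones, each giving a loop as in Lemma \ref{lem:blocks}. Therefore $q\omega\in\cP$, and the claim is proved.

So in $G'$ we can write $\Delta_n^{2q^2}$ as a product of some number $C_0$ of commutators and of elements represented by positive loops. Replace the marked strand by $k-n+1$ parallel strands of the same colour. Since $k-n+1\equiv1\pmod q$, the holonomy around this cable equals that around the original strand. Hence cabling commutes with the action on colourings and gives a homomorphism $\kappa:G'\to G_k$. It turns a crossing of equally coloured strands into a positive word in such crossings. So it sends an element represented by a positive loop to a product of half twists in $G_k$. Finally, $\Delta_k^2=\kappa(\Delta_n^2)\,T$, where $T$ is the full twist of the cable. The two factors commute, and $T$ is a product of half twists in $G_k$. Raising to the power $q^2$ finishes the proof.
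\end{proof}

\section{Betti numbers of Sasakian manifolds}

From now on cohomology has rational coefficients unless others are shown. We use the same obstruction as \cite{HT}.

\begin{thm}[\cite{F}; {\cite[Theorem 7.4.11]{BG}}]\label{thm:betti}
A closed Sasakian manifold of dimension $2m+1$ has even Betti numbers in all odd degrees $\leq m$.
\end{thm}

This obstruction cannot detect examples more highly connected than ours.

\begin{prop}\label{prop:sharp}
A closed $(m-1)$-connected $K$-contact manifold $M$ of dimension $2m+1$ satisfies the conclusion of Theorem \ref{thm:betti}.
\end{prop}

\begin{proof}
Only $b_m$, for odd $m$, needs an argument. By \cite{R} (see also \cite{MT}), $M$ is a circle orbibundle over a closed symplectic orbifold $B$, with Euler class $e$ satisfying $e^m\neq0$. By the Gysin sequence, $H^*(B)$ is spanned by powers of $e$ in degrees $<m$. So $H^{m-2}(B)=0$, and $e:H^{m-1}(B)\to H^{m+1}(B)$ is injective. Hence $b_m(M)=b_m(B)$, which is even because the intersection form on $H^m(B)$ is non-degenerate and skew-symmetric.
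\end{proof}

\section{Contact circle bundles over symplectic hypersurfaces}\label{sec:contact}

Let $m\geq2$, and let $\Sph$ be the unit sphere of $\C^{m+2}$.

\begin{lemma}\label{lem:contact}
Let $f:\C^{m+2}\setminus0\to\C$ be smooth, with $f(\lambda z)=\lambda^Df(z)$ for $\lambda\in\C^*$. Suppose that $|\bar\partial f|<|\partial f|$ on $f^{-1}(0)$. Then $X=\{f=0\}\subset\CP^{m+1}$ is a symplectic submanifold of real codimension two. The standard contact form of $\Sph$ restricts to a regular $K$-contact form on $M=f^{-1}(0)\cap\Sph$.
\end{lemma}

\begin{proof}
The inequality implies that $\ker df_z$ is a symplectic subspace of real codimension two \cite{D}. It contains the line $\C z$. The symplectic orthogonal of this line in $\ker df_z$ is therefore symplectic, and it is the tangent space of $X$. Thus $M\to X$ is the Boothby--Wang bundle \cite{BW} of the Fubini--Study form. A compatible almost complex structure on $X$ lifts to an invariant one on the contact distribution.
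\end{proof}

\subsection*{The transversal singularity}
Put $r=m-1$, take $k$ as in Section \ref{sec:braids}, and let $D=qk$. Give the coordinates $u=(u_0,\dots,u_r)=(x,y_1,\dots,y_r)$ of $\C^{r+1}$ the weights $w_0=q$ and $w_1=\dots=w_r=k$. Write $\lambda\cdot u$ for the weighted action of $\C^*$, and $w(I)$ for the weight of a monomial $u^I$. The function $\|u\|=(|x|^{2k}+\sum|y_j|^{2q})^{1/2D}$ satisfies $\|\lambda\cdot u\|=|\lambda|\,\|u\|$. Let
$$Y(y)=y_1^q+\dots+y_r^q,\qquad p_0=x^k+Y(y),$$
and let $\Lambda$ be the affine space of polynomials
$$p=p_0+\sum_{w(I)<D}a_Iu^I .$$
We let $\C^*$ act on $\Lambda$ by $(\lambda\cdot p)(u)=\lambda^Dp(\lambda^{-1}\cdot u)$. This multiplies $a_I$ by $\lambda^{D-w(I)}$, and we put $0\cdot p=p_0$. Let $A(p)=p^{-1}(0)$, and let $\Lambda^\circ$ be the connected open set of those $p$ for which $0$ is a regular value.

We recall some standard facts \cite{Mi,AGV}. Given $\delta>0$, for all $p$ near $p_0$ the variety $A(p)$ is transverse to the spheres $\|u\|=\delta'$, $\delta'\geq\delta$. So it retracts onto its part in the ball $\|u\|\leq\delta$. The $A(p)$, $p\in\Lambda^\circ$, form a fibre bundle whose fibre is the Milnor fibre $A$ of $p_0$. It is homotopy equivalent to a bouquet of $\mu=(k-1)(q-1)^r$ spheres of dimension $r$.

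The eigenvalues of the Milnor monodromy of $\sum u_j^{n_j}$ are the products $\prod\xi_j$ with $\xi_j^{n_j}=1\neq\xi_j$. Since $k$ and $q$ are coprime, $1$ is not an eigenvalue for $p_0$. Hence the link of $p_0$ is a rational homology sphere, and the intersection form of $A$ is non-degenerate over $\Q$. We use it to identify $H_r(A)$ with $\cH=H^r(A)$. The group $\pi_1(\Lambda^\circ)$ acts on $\cH$ and preserves this symmetric or skew-symmetric form.

The polynomials $P(x)+Y(y)$, with $P$ monic of degree $k$ and without multiple roots, form a copy of the configuration space of $k$ points inside $\Lambda^\circ$. In this way $\Br_k$ acts on $\cH$.

\subsection*{A singular hypersurface and its smoothings}
Choose homogeneous polynomials $s_0,\dots,s_r$ on $\C^{m+2}$, of degrees $w_0,\dots,w_r$, which cut out a smooth complete intersection curve $\Sigma\subset\CP^{m+1}$. Its degree $d$ and genus $g$ are given by
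\begin{equation}\label{eq:genus}
d=qk^r,\qquad 2g-2=d\,(q+rk-r-3).
\end{equation}
Put $s=(s_0,\dots,s_r)$ and $f_0=p_0\circ s$. The linear system spanned by $s_0^k,s_1^q,\dots,s_r^q$ has base locus $\Sigma$. By Bertini's theorem we may rescale the $s_j$ so that $X_0=\{f_0=0\}$ is smooth and reduced away from $\Sigma$. Let $M_0$ and $\tS$ be the preimages of $X_0$ and $\Sigma$ in $\Sph$.

A smooth map $\tS\to\Lambda$, $z\mapsto p_z$, is an \textbf{\emph{admissible family}} if:
\begin{enumerate}
\item $p_{\lambda z}=\lambda\cdot p_z$ for $\lambda\in S^1$;
\item $p_z\in\Lambda^\circ$ except over finitely many \emph{special} points of $\Sigma$;
\item near each special point there are a holomorphic coordinate $t$ centred at it and a smooth local section $\tau$ of $\tS\to\Sigma$ with
$$p_{\tau(t)}=\big((x-x_0)^2-t\big)Q(x)+Y(y),$$
where $Q$ is a fixed monic polynomial without multiple roots and $Q(x_0)\neq0$.
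\end{enumerate}
By (1), the varieties $A(p_z)$ descend to a family over $\Sigma$. It is a fibre bundle over the complement $\Sigma^\circ$ of the special points. The image $\Gamma$ of $\pi_1(\Sigma^\circ)$ in $GL(\cH)$ is the \textbf{\emph{monodromy group}} of the family.

Let $\pi$ be the nearest point projection onto $\tS$ in $\Sph$. Fix $\delta>0$ so small that $(\pi,s)$ is an equivariant diffeomorphism from $\{z\in\Sph:\|s(z)\|\leq3\delta\}$ onto $\tS\times\{\|u\|\leq3\delta\}$. Put $N=\{z\in\Sph:\|s(z)\|\leq\delta\}$.

The coefficients $a_I$ of an admissible family are functions on $\tS$. Extend them to $\Sph$ by composing with $\pi$ and multiplying by an invariant cut-off function equal to $1$ near $N$. Then extend them to $\C^{m+2}\setminus0$ so that $a_I(\lambda z)=\lambda^{D-w(I)}a_I(z)$ for $\lambda\in\C^*$. Define
$$f_\eps=f_0+\sum_{w(I)<D}\eps^{D-w(I)}a_I\,s^I .$$
This function is homogeneous of degree $D$, and
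\begin{equation}\label{eq:tube}
f_\eps(z)=(\eps\cdot p_{\pi(z)})(s(z))\qquad\text{for }z\in N.
\end{equation}

\begin{prop}\label{prop:symplectic}
For all small $\eps>0$ the function $f_\eps$ satisfies the hypothesis of Lemma \ref{lem:contact}.
\end{prop}

\begin{proof}
Otherwise there are $\eps_i\to0$ and $z_i\in\Sph$ such that $f_{\eps_i}=0$ and $|\partial f_{\eps_i}|\leq|\bar\partial f_{\eps_i}|$ at $z_i$. We pass to subsequences freely. Let $z_i\to z$. On $\Sph$ the functions $f_\eps$ and their differentials converge uniformly to those of the holomorphic function $f_0$. So $z$ is a singular point of $f_0^{-1}(0)$, that is, $z\in\tS$. Put
$$\ell_i=\max(\eps_i,\|s(z_i)\|),\qquad \lambda_i=\eps_i/\ell_i,\qquad v_i=\ell_i^{-1}\cdot s(z_i).$$
Then $\ell_i\to0$, and we may assume $\lambda_i\to\lambda$ and $v_i\to v$, where $\max(\lambda,\|v\|)=1$. The polynomials $p^{(i)}=\lambda_i\cdot p_{\pi(z_i)}$ converge to $p=\lambda\cdot p_z$, and $p(v)=0$ by \eqref{eq:tube}. At $z_i$ we have
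\begin{equation}\label{eq:df}
df_{\eps_i}=\sum_j\ell_i^{D-w_j}\frac{\partial p^{(i)}}{\partial u_j}(v_i)\,ds_j+\ell_i^D\varphi_i,
\end{equation}
where the covectors $\varphi_i$ converge to
$$\varphi=\sum_{w(I)<D}\lambda^{D-w(I)}v^I\,(da_I)_z .$$
The $ds_j$ are complex linear and are independent at $z$.

Suppose that $v$ is not a critical point of $p$. Since $w_j\geq q$, \eqref{eq:df} gives $|\partial f_{\eps_i}|\geq\mathrm{const}\cdot\ell_i^{D-q}$, while $|\bar\partial f_{\eps_i}|=O(\ell_i^D)$. This is a contradiction.

Suppose that $v$ is a critical point of $p$. Then $\lambda>0$, since the only critical point of $p_0$ is $0$. So $z$ lies over a special point. After acting by $S^1$ we may assume $z=\tau(0)$, and then $v=\lambda\cdot(x_0,0)$. Let $\Theta$ be the tangent space at $z$ of the affine cone over $\Sigma$. By the way the $a_I$ were extended, $\varphi$ factors through the orthogonal projection onto $\Theta$, which is complex linear. Parametrize the cone near $z$ by $\rho\,\tau(t)$, with $\rho\in\C$ near $1$. Then $\varphi|_\Theta$ is the differential at $(\rho,t)=(1,0)$ of
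$$\lambda^D\rho^D\,p_{\tau(t)}(\rho^{-q}x_0,0).$$
This differential is $-\lambda^DQ(x_0)\,dt$. Hence $\varphi$ is complex linear and non-zero on $\Theta=\bigcap\ker ds_j$. Now \eqref{eq:df} gives $|\partial f_{\eps_i}|\geq\mathrm{const}\cdot\ell_i^D$ and $|\bar\partial f_{\eps_i}|=o(\ell_i^D)$, again a contradiction.
\end{proof}

\section{A construction of highly connected $K$-contact non-Sasakian manifolds}

\subsection{The topology of a smoothing}
Fix an admissible family with monodromy group $\Gamma$, and let $M\to X$ be the circle bundle defined by $f_\eps$ for small $\eps>0$. Let $h$ denote the hyperplane class. Let $V=\cH^\Gamma$ be the space of invariants, and put $\rad V=V\cap V^\perp$.

\begin{prop}\label{prop:topology}
The manifold $M$ is $(m-2)$-connected, and
$$b_{m-1}(M)=\dim V,\qquad \ker\big(h:H^{m-1}(X)\to H^{m+1}(X)\big)\cong\rad V .$$
If $m$ is odd, then $b_m(M)\equiv\dim\rad V\pmod2$.
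\end{prop}

\begin{proof}
\emph{Step 1: a collapsing map.} For $\eps\geq0$ small, the manifolds $f_\eps^{-1}(0)\cap(\Sph\setminus\operatorname{int}N)$ form a smooth family, and $\pi$ is a submersion of their boundaries onto $\tS$. By Ehresmann's theorem they are equivariantly diffeomorphic, compatibly with $\pi$ on the boundary. In $M_0$, weighted scaling stretches the collar $\delta\leq\|s\|\leq2\delta$ onto $0\leq\|s\|\leq2\delta$, and acts as $\pi$ on the inner boundary. Extending the composite by $\pi$ on $M\cap N$, we get an equivariant continuous surjection
$$\psi:M\to M_0 .$$
It is a homeomorphism over $M_0\setminus\tS$. By \eqref{eq:tube}, its fibre over $z\in\tS$ is $A(\eps\cdot p_z)\cap\{\|u\|\leq\delta\}$, which is homotopy equivalent to $A(p_z)$. We also write $\psi$ for the quotient map $X\to X_0$. By equivariance, $\psi^*h=h$.

Over a special point, $A(p_z)$ has a single singularity, of type $x^2+Y(y)$. Up to homotopy it is obtained from $A$ by coning off the Milnor fibre of this singularity, that is, by attaching $(r+1)$-cells. It is also an affine variety of dimension $r$. So it is $(r-1)$-connected and has reduced cohomology only in degree $r$. There the cohomology is the annihilator in $\cH$ of the span $L\subset H_r(A)$ of the local vanishing cycles. The local monodromy $T$ satisfies $(T-1)H_r(A)\subset L$. Since $q$ is odd, $1$ is not an eigenvalue of the Milnor monodromy of $x^2+Y(y)$, so $(T-1)L=L$. Hence
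\begin{equation}\label{eq:stalk}
H^r(A(p_z))=\cH^T .
\end{equation}

\emph{Step 2: connectivity.} The link of any hypersurface singularity in $\C^{m+2}$, isolated or not, is $(m-1)$-connected \cite[Theorem 5.2]{Mi}. This applies to $M_0$. By Smale's theorem \cite{Sm}, a surjection of compact polyhedra whose fibres are locally contractible and $l$-connected induces isomorphisms on $\pi_j$ for $j\leq l$. The fibres of $\psi$ are $(m-2)$-connected, and therefore so is $M$.

\emph{Step 3: the cohomology of $X$.} Along $\Sigma$, the space $X_0$ is locally the product of a disc and the cone over the link of $p_0$. So $X_0$ is an oriented rational homology manifold and satisfies Poincar\'e duality. As $\psi$ has degree one, $\psi^*$ is injective. The Gysin sequence of $M_0$, together with duality and $h^m\neq0$, shows that $H^j(X_0)$ is spanned by $h^{j/2}$ for even $j\neq m$, and vanishes for odd $j\neq m$.

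The only non-zero direct images of $\Q$ under $\psi:X\to X_0$ are $R^0\psi_*\Q=\Q$ and the sheaf $\cV=R^r\psi_*\Q$, which is supported on $\Sigma$. Since $\psi^*$ is injective, the Leray spectral sequence gives exact sequences
\begin{equation}\label{eq:leray}
0\to H^j(X_0)\to H^j(X)\to H^{j-r}(\Sigma;\cV)\to0 ,
\end{equation}
compatible with multiplication by $h$. On $\Sigma^\circ$ the sheaf $\cV$ is the local system with fibre $\cH$ and monodromy $\Gamma$. By \eqref{eq:stalk}, $H^0(\Sigma;\cV)=V$. Also $H^2(\Sigma;\cV)=H^2_c(\Sigma^\circ;\cV)$ is the space of coinvariants $\cH/\sum_{\gamma\in\Gamma}(\gamma-1)\cH$. Because $\Gamma$ preserves a non-degenerate form,
\begin{equation}\label{eq:perp}
\sum_{\gamma\in\Gamma}(\gamma-1)\cH=V^\perp .
\end{equation}
The class $h|_\Sigma$ is $d$ times the class of a point. So $h:H^0(\Sigma;\cV)\to H^2(\Sigma;\cV)$ is $d$ times the natural map $V\to\cH/V^\perp$, whose kernel is $\rad V$. Since $h:H^{m-1}(X_0)\to H^{m+1}(X_0)$ is an isomorphism, \eqref{eq:leray} shows that the kernel of $h$ on $H^{m-1}(X)$ is isomorphic to $\rad V$.

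\emph{Step 4: the cohomology of $M$.} The Gysin sequence gives
$$b_j(M)=\dim\big(H^j(X)/hH^{j-2}(X)\big)+\dim\ker\big(h|_{H^{j-1}(X)}\big).$$
By \eqref{eq:leray}, $H^*(X)$ is spanned by powers of $h$ in degrees $<r$. For $j=r=m-1$ the two terms are therefore $\dim V$ and $0$. For odd $j=m$ they are $b_m(X)$ and $\dim\rad V$, and $b_m(X)$ is even by Poincar\'e duality.
\end{proof}

\subsection{The choice of monodromy}
Let $\Gamma_0\subset GL(\cH)$ be generated by the actions of $T_4,\dots,T_7$ and of all braids occurring in the relation of Proposition \ref{prop:relation}, namely the half twists and the entries of the commutators. All these braids lie in $G_k$. Put $V_0=\cH^{\Gamma_0}$.

\begin{lemma}\label{lem:radical}
$\rad V_0\neq0$.
\end{lemma}

\begin{proof}
We may use complex coefficients. Let $P$ be monic of degree $k$ with a set $Z$ of $k$ distinct roots, and project $A(P+Y)$ to the $x$-line. Over $\C\setminus Z$ this is the pull-back under $-P$ of the Milnor fibration of $Y$. The preimage of a small disc around a root is contractible. So the Leray spectral sequence gives
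$$\cH\otimes\C=H^1(\C;j_!\mathcal{L}),$$
where $j:\C\setminus Z\to\C$ is the inclusion and $\mathcal{L}$ is the local system of the reduced cohomology groups of the fibres in degree $r-1$.

The Milnor monodromy of $Y$ has finite order, and $\zeta$ is one of its eigenvalues. So $\mathcal{L}$ has a rank one summand $\C_\zeta$, pulled back from $\C^*$ by $-P$, with monodromy $\zeta$ around each root. As $\zeta\neq1$, we have $H^1(\C;j_!\C_\zeta)=H^1(\C\setminus Z;\C_\zeta)$. All this is natural in $P$. Along a loop of monic polynomials, $P$ does not wind at a distant base point, so the stalk of $\C_\zeta$ there is not twisted. Hence $H^1(\C\setminus Z;\C_\zeta)$, with the usual action of $\Br_k$, is a submodule of $\cH\otimes\C$.

A cocycle with values in $\C_\zeta$ is a homomorphism to the affine group of $\C$ which sends the $i$-th standard meridian to some $R_{c_i}$, $c_i\in\C$. The coboundaries are the constant sequences $(c_i)$. Our submodule is thus $\C^k/\C(1,\dots,1)$, with the action \eqref{eq:hurwitz}. The standard colouring is a non-zero vector
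$$v=\mathbf{1}_{B_4}+\dots+\mathbf{1}_{B_7}$$
of it, where $\mathbf{1}_B$ is the indicator of the block $B$. It is fixed by $G_k$, so $v\in V_0\otimes\C$.

For $4\leq j\leq7$ consider the sequence equal to $1$ at the first point of $B_j$ and to $0$ elsewhere. Its holonomy around $B_j$ is $R_1R_0^{q-1}$, a non-trivial translation. The twist $T_j$ conjugates the meridians of $B_j$ by the loop around $B_j$ and fixes the others. So it adds a non-zero multiple of $\mathbf{1}_{B_j}$ to this sequence. Thus $\mathbf{1}_{B_j}$ lies in the image of $T_j-1$. By \eqref{eq:perp}, applied to $\Gamma_0$, we get $v\in V_0^\perp\otimes\C$.
\end{proof}

Adding a small generic linear form to $p_0$ and varying the constant term gives a basis $e_1,\dots,e_\mu$ of $\cH$ consisting of vanishing cycles. It also gives loops $\gamma_1,\dots,\gamma_\mu$ in $\Lambda^\circ$ which act by the Picard--Lefschetz transformations $v\mapsto v\pm\langle v,e_i\rangle e_i$ \cite{AGV}. Let $\Gamma_i$ be generated by $\Gamma_0$ and the actions of $\gamma_1,\dots,\gamma_i$. Its space of invariants is
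\begin{equation}\label{eq:Vi}
V_i=V_0\cap e_1^\perp\cap\dots\cap e_i^\perp .
\end{equation}

\begin{prop}\label{prop:family}
If $k$ is large enough, then for every $0\leq i\leq\mu$ there is an admissible family with monodromy group $\Gamma_i$.
\end{prop}

\begin{proof}
Write $\Sigma=\Sigma'\cup\mathbb{D}$, where $\mathbb{D}$ is a disc and $\Sigma'$ is the closure of its complement. The Hopf bundle $\tS\to\Sigma$ has Euler number $-d$. So it has sections $\tau'$ over $\Sigma'$ and $\tau$ over $\mathbb{D}$ with $\tau'=e^{\sqrt{-1}\,d\theta}\tau$ on the common boundary. Here $d\theta$ is the product of $d$ and an angle $\theta$ which orients the circle as the boundary of $\Sigma'$.

Let $p_*=P_*(x)+Y(y)$, where the roots of $P_*$ form the standard configuration, and put $p_{\tau}=p_*$ on $\mathbb{D}$. By equivariance, $p_{\tau'}$ must then equal $e^{\sqrt{-1}\,d\theta}\cdot p_*$ on $\partial\Sigma'$. The action of $\lambda$ multiplies the roots of $P_*$ by $\lambda^q$. So this loop is the braid
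$$\Delta_k^{2qd}=\big(\Delta_k^{2q^2}\big)^{k^r}.$$
By Proposition \ref{prop:relation} it is a product of $C_0k^r$ commutators and of half twists, all of whose ingredients are among those used to define $\Gamma_0$. Insert into this product the trivial commutators
$$[T_4,1],\dots,[T_7,1],\qquad[\gamma_1,1],\dots,[\gamma_i,1].$$
By \eqref{eq:genus} we have $g\geq7k^r(k-1)$, while $\mu\leq k^{r+1}$. Since $C_0$ does not depend on $k$, for large $k$
$$C_0k^r+4+\mu\leq g .$$
We can therefore add commutators $[1,1]$ until there are exactly $g$ commutators. Conjugating factors inside the group they generate, we move the commutators to the front.

Remove from $\Sigma'$ one small disc for each half twist, and call the result $\Sigma''$. The factorization defines a homomorphism $\pi_1(\Sigma'')\to\pi_1(\Lambda^\circ)$. It sends the handle generators to the entries of the commutators, the circles around the small discs to the half twists, and $\partial\Sigma'$ to $\Delta_k^{2qd}$. As $\Sigma''$ retracts to a graph, the homomorphism is induced by a map $p_{\tau'}:\Sigma''\to\Lambda^\circ$. On each boundary circle we may prescribe any loop in the right free homotopy class.

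On $\partial\Sigma'$ we prescribe the loop above. Every half twist is freely homotopic to the loop $((x-x_0)^2-t)Q(x)+Y(y)$, with $t$ running anticlockwise around a small circle. We use this formula on each small disc, with $t$ a holomorphic coordinate. After smoothing along the boundary circles and extending equivariantly, we obtain an admissible family. Since $\pi_1(\Sigma'')\to\pi_1(\Sigma^\circ)$ is onto, its monodromy group is $\Gamma_i$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof}
Let $m\geq2$, and let $k\equiv1\pmod q$ be large. By \eqref{eq:Vi} we have a chain
$$V_0\supset V_1\supset\dots\supset V_\mu=0$$
in which each step has codimension at most one. Restricting a symmetric or skew-symmetric form to a hyperplane lowers its rank by at most two. So it changes the dimension of the radical by at most one. By Lemma \ref{lem:radical}, both $\dim V_0$ and $\dim\rad V_0$ are positive. Hence each of the sequences $\dim V_i$ and $\dim\rad V_i$ takes the value $1$.

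If $m$ is even, choose $i$ with $\dim V_i=1$. If $m$ is odd, choose $i$ with $\dim\rad V_i=1$. Take the family given by Proposition \ref{prop:family}. By Proposition \ref{prop:symplectic} and Lemma \ref{lem:contact}, it defines a regular $K$-contact submanifold $M\subset\Sph$ of dimension $2m+1$. By Proposition \ref{prop:topology}, $M$ is $(m-2)$-connected, with $b_{m-1}(M)=1$ for even $m$ and $b_m(M)$ odd for odd $m$. By Theorem \ref{thm:betti}, no closed Sasakian manifold has the Betti numbers of $M$.

Finally, $X$ is dual to $Dh$ and has normal bundle $\mathcal{O}(D)|_X$. So its Euler characteristic is that of a smooth algebraic hypersurface of degree $D=qk$, which is unbounded as $k\to\infty$. The Gysin sequence gives $b_j(X)\leq b_{j-2}(X)+b_j(M)$, so the total Betti number of $M$ is unbounded too. We thus obtain infinitely many homotopy types. \qed

\section{Symplectic hypersurfaces and the Lefschetz theorems}\label{sec:hyp}

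Li \cite[Remark 4.8]{Li} reports a construction by McLean of symplectic hypersurfaces in $\CP^3$ of large degree with $b_1>0$. The bases of our circle bundles show that the Lefschetz theorems fail for symplectic hypersurfaces in all higher dimensions as well.

\begin{thm}
Let $m\geq2$. For all large $k\equiv1\pmod{15}$ there is a connected symplectic hypersurface $X\subset\CP^{m+1}$ of degree $15k$ such that $H^{m-1}(\CP^{m+1})\to H^{m-1}(X)$ is not onto and $h:H^{m-1}(X)\to H^{m+1}(X)$ is not injective. If $m\neq3$, then $X$ is not homotopy equivalent to a closed K\"ahler manifold.
\end{thm}

\begin{proof}
Take $X$ from Section \ref{sec:proof}. There $\dim\rad V_i=1$ for both parities of $m$, because for even $m$ the form is skew-symmetric and $V_i$ is a line. The first two assertions follow from \eqref{eq:leray} and Proposition \ref{prop:topology}. If $m$ is even, then $b_{m-1}(X)=1$ is an odd Betti number in odd degree, which a K\"ahler manifold cannot have. If $m\geq5$ is odd, then $H^2(X)$ is spanned by $h$, so no class in $H^2(X;\mathbb{R})$ has the hard Lefschetz property.
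\end{proof}

\begin{thebibliography}{BFMT}

\bibitem[AGV]{AGV} V. I. Arnold, S. M. Gusein-Zade, A. N. Varchenko, \emph{Singularities of Differentiable Maps, Vol. II}, Birkh\"auser, 1988.

\bibitem[ADK]{ADK} D. Auroux, S. K. Donaldson, L. Katzarkov, \emph{Luttinger surgery along Lagrangian tori and non-isotopy for singular symplectic plane curves}, Math. Ann. 326 (2003), 185--203.

\bibitem[BFMT]{BFMT} I. Biswas, M. Fern\'andez, V. Mu\~noz, A. Tralle, \emph{On formality of Sasakian manifolds}, arXiv:1402.6861.

\bibitem[BW]{BW} W. M. Boothby, H. C. Wang, \emph{On contact manifolds}, Ann. of Math. 68 (1958), 721--734.

\bibitem[BG]{BG} C. P. Boyer, K. Galicki, \emph{Sasakian Geometry}, Oxford Univ. Press, 2008.

\bibitem[C]{C} G. Cavalcanti, \emph{The Lefschetz property, formality and blowing up in symplectic geometry}, Trans. Amer. Math. Soc. 359 (2007), 333--348.

\bibitem[D]{D} S. K. Donaldson, \emph{Symplectic submanifolds and almost-complex geometry}, J. Differential Geom. 44 (1996), 666--705.

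\bibitem[F]{F} T. Fujitani, \emph{Complex-valued differential forms on normal contact Riemannian manifolds}, T\^ohoku Math. J. 18 (1966), 349--361.

\bibitem[HT]{HT} B. Hajduk, A. Tralle, \emph{On simply connected $K$-contact non-Sasakian manifolds}, arXiv:1305.2591.

\bibitem[KO]{KO} M. Korkmaz, B. Ozbagci, \emph{Minimal number of singular fibers in a Lefschetz fibration}, Proc. Amer. Math. Soc. 129 (2001), 1545--1549.

\bibitem[LL]{LL} A. Landesman, I. Levy, \emph{Homological stability for Hurwitz spaces and applications}, arXiv:2503.03861.

\bibitem[Li]{Li} T.-J. Li, \emph{Kodaira dimension in low dimensional topology}, arXiv:1511.04831.

\bibitem[Lin]{Lin} Y. Lin, \emph{Lefschetz contact manifolds and odd dimensional symplectic geometry}, arXiv:1311.1431.

\bibitem[Mi]{Mi} J. Milnor, \emph{Singular Points of Complex Hypersurfaces}, Ann. of Math. Studies 61, Princeton Univ. Press, 1968.

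\bibitem[Mu]{Mu} V. Mu\~noz, \emph{A Smale--Barden manifold admitting K-contact but not Sasakian structure}, arXiv:2011.05783.

\bibitem[MR]{MR} V. Mu\~noz, J. Rojo, \emph{On the construction of K-contact non-Sasakian Smale--Barden manifolds}, arXiv:2606.05824.

\bibitem[MT]{MT} V. Mu\~noz, A. Tralle, \emph{Simply connected K-contact and Sasakian manifolds of dimension 7}, arXiv:1408.2496.

\bibitem[R]{R} P. Rukimbira, \emph{Chern--Hamilton's conjecture and K-contactness}, Houston J. Math. 21 (1995), 709--718.

\bibitem[Si]{Si} D. Siersma, \emph{Variation mappings on singularities with a 1-dimensional critical locus}, Topology 30 (1991), 445--469.

\bibitem[Sm]{Sm} S. Smale, \emph{A Vietoris mapping theorem for homotopy}, Proc. Amer. Math. Soc. 8 (1957), 604--610.

\bibitem[Z]{Z} O. Zariski, \emph{On the linear connection index of the algebraic surfaces $z^n=f(x,y)$}, Proc. Nat. Acad. Sci. USA 15 (1929), 494--501.

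\end{thebibliography}
\end{document}
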